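\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{itemsep=0pt}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\RR}{\operatorname{RR}}

\title{Lagrangian planes and the Fujiki constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

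\begin{abstract}
Oberdieck asked whether the Lagrangian planes with a given line class in a hyperk\"ahler manifold satisfy Song's formula on average. We prove this in all known deformation types, where the number of such planes turns out to be the square of the Fujiki constant. In an arbitrary deformation type we answer the question for sections of Lagrangian fibrations of divisibility one. For these we prove one inequality in Song's conjecture on the norm of a line, and show that equality forces the Riemann--Roch polynomial to be one of the two known ones.
\end{abstract}

\section{Introduction}
Let $X$ be a compact irreducible hyperk\"ahler manifold of dimension $2n\geq 4$, with symplectic form $\sigma$ and primitive integral Beauville--Bogomolov--Fujiki (BBF) form $(-,-)$. By \cite{NW} there are positive constants $c_X$ (the Fujiki constant) and $r_X$ such that
\begin{equation}\label{fujiki}
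\int_X \exp(y)\sqrt{\td_X}=\frac{c_X}{n!}\left(r_X+\frac{(y,y)}{2}\right)^n,\qquad y\in H^2(X).
\end{equation}
In the known deformation types they take two sets of values:
\begin{equation}\label{values}
(c_X,2r_X)=\left(1,\tfrac{n+3}{2}\right)\qquad\text{or}\qquad (c_X,2r_X)=\left(n+1,\tfrac{n+1}{2}\right).
\end{equation}
The first occurs for $K3^{[n]}$ and OG10, and the second for generalized Kummer varieties and OG6, see \cite{RO}.

A Lagrangian plane is a submanifold $P\subset X$ isomorphic to $\p^n$. We write $\ell\in H_2(X,\BZ)$ for the class of its lines and $L\in H^2(X,\BQ)$ for the BBF dual of $\ell$. Hassett and Tschinkel \cite{HT2} predicted that $(\ell,\ell)$ is determined by the deformation type of $X$, and Song \cite[Conj.~2.2.12]{Song} conjectured the value
\begin{equation}\label{norm}
(\ell,\ell)=-2r_X.
\end{equation}
This was proven by Bakker \cite{Bakker} in $K3^{[n]}$-type and by Nanni \cite{Nanni} in Kummer type, following work in low dimensions such as \cite{HT3}. For O'Grady's examples it follows at once from a result of Beckmann and Song \cite{BS}.

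For the cohomology class of $P$ in $K3^{[n]}$-type, Song conjectured the formula $[P]=[\exp(L)\sqrt{\td_X}]_n$, where $[-]_k$ is the component in $H^{2k}(X)$. Oberdieck \cite{Ob} proved it for primitive $\ell$. On Kummer fourfolds, however, $\ell$ does not determine $[P]$, see \cite{HT3}. Oberdieck proposed the following replacement.

\begin{question}[{\cite[Section 4.2]{Ob}}]\label{question}
Let $P_1,\ldots,P_N\subset X$ be all the Lagrangian planes with line class $\ell$, and suppose that \eqref{norm} holds. Is it true that
\begin{equation}\label{average}
\frac1N\sum_{i=1}^N[P_i]=\frac{1}{c_X}\left[\exp(L)\sqrt{\td_X}\right]_n\ ?
\end{equation}
\end{question}

Our first result answers this for every known deformation type and determines $N$. The class $\ell$ need not be primitive or extremal.

\begin{thm}\label{thm:known}
Let $X$ be of $K3^{[n]}$, generalized Kummer, OG6 or OG10 type, and let $\ell$ be the line class of a Lagrangian plane in $X$. Then $X$ contains exactly $c_X^2$ Lagrangian planes with line class $\ell$. They form one orbit under the automorphisms acting trivially on $H^2(X)$, and they satisfy \eqref{average}.
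\end{thm}

The numbers of planes are thus $1$, $(n+1)^2$, $16$ and $1$ respectively.

Our second result makes no assumption on the deformation type. We say that a Lagrangian fibration $\pi:X\to\p^n$ has \emph{divisibility one} if the class $f=c_1(\pi^*\CO(1))$ satisfies $(f,H^2(X,\BZ))=\BZ$.

\begin{thm}\label{thm:section}
Let $X$ be any hyperk\"ahler manifold and let $P\subset X$ be a section of a Lagrangian fibration of divisibility one. Let $N$ be the number of Lagrangian planes with the same line class $\ell$ as $P$. Then
\[(\ell,\ell)\leq -2r_X\qquad\text{and}\qquad N\leq c_X^2,\]
and the following are equivalent:
\begin{enumerate}
\item[(a)] $(\ell,\ell)=-2r_X$,
\item[(b)] $N=c_X^2$,
\item[(c)] the formula \eqref{average} holds.
\end{enumerate}
If they hold, then $(c_X,2r_X)$ is as in \eqref{values}, and the Riemann--Roch polynomial of $X$, defined by $\int_X\exp(y)\td_X=\RR_X((y,y))$, is
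\begin{equation}\label{RR}
\RR_X(q)=\binom{q/2+n+1}{n}\qquad\text{or}\qquad \RR_X(q)=(n+1)\binom{q/2+n}{n}.
\end{equation}
\end{thm}

So Question~\ref{question} has a positive answer for such sections. If $c_X=1$, then (b) is automatic, and both of Song's formulas hold for $P$ unconditionally. For $c_X>1$ we prove only one half of \eqref{norm}. The other half would imply \eqref{RR}, and with it the shape of $\RR_X$ conjectured by Jiang \cite{Jiang}. For arbitrary planes in an unknown deformation type, \eqref{norm} and Question~\ref{question} remain open, see Section~\ref{sec:open}.

We briefly describe the proofs. In Section~\ref{sec:prelim} we show that the two sides of \eqref{average} lie in a subspace on which the intersection form is definite. This reduces \eqref{average} to counting planes. The main step for Theorem~\ref{thm:section} (Section~\ref{sec:section}) is the pair of inequalities
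\[24r_X\ \leq\ d\ \leq\ -12(\ell,\ell),\]
where $d$ is the degree of the discriminant of a very general deformation of $(X,\pi,P)$, with additive components counted twice. The first is a version of Sawon's formula \cite{Sawon}. The second comes from computing the degree of the $2$-torsion multisection in two ways. In the case of equality the kernel of the polarization has trivial monodromy, and translating $P$ by it gives $c_X^2$ planes. The relation between this kernel and automorphisms was studied in the known types by Kim \cite{Kim}. Our derivation of \eqref{RR} extends an argument of Debarre, Huybrechts, Macr\`i and Voisin for principal polarizations \cite{DHMV}. Theorem~\ref{thm:known} is proven in Section~\ref{sec:known}.

\section{Preliminaries}\label{sec:prelim}
We write $c=c_X$ and $r=r_X$, and identify $H_2(X,\BQ)$ with $H^2(X,\BQ)$ by the BBF form.

\subsection{Deformations}
Let $\CP(X,\ell)$ be the set of Lagrangian planes with line class $\ell$. A plane has normal bundle $\Omega_P$, so it is rigid. Its volume is determined by $\ell$, so $\CP(X,\ell)$ is finite. Let $\Aut^\circ(X)$ be the finite group of automorphisms acting trivially on $H^2(X)$. By a \emph{small deformation} we mean a sufficiently small one on which $L$ remains a Hodge class.

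\begin{lemma}\label{lem:deform}
For a small deformation $X'$ there is an injection $\CP(X,\ell)\to\CP(X',\ell)$ which preserves cohomology classes. It is bijective if the source is non-empty and the target is a single $\Aut^\circ(X')$-orbit.
\end{lemma}
\begin{proof}
The kernel of $H^2(X)\to H^2(P)$ is $L^\perp$, so each plane deforms to $X'$ by Voisin's theorem \cite{Voisin}, and uniquely so by rigidity. The group $\Aut^\circ(X)$ acts on the fibers of the Kuranishi family and is identified with $\Aut^\circ(X')$ by \cite[Theorem 2.1]{HT3}. The injection is equivariant.
\end{proof}

\subsection{The Mukai vector of a fractional line bundle}
The Looijenga--Lunts--Verbitsky algebra $\mathfrak g(X)$ is generated by the Lefschetz triples $(e_x,h,f_x)$ of the non-isotropic classes $x\in H^2(X)$, see \cite{LL}. It acts on $H^*(X,\BR)$ and on $\BR\alpha\oplus H^2(X,\BR)\oplus\BR\beta$. On the latter,
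\[e_x\alpha=x,\qquad e_xy=(x,y)\beta,\qquad e_x\beta=0,\qquad f_x\alpha=0,\qquad f_xy=\tfrac{2(x,y)}{(x,x)}\alpha .\]
We use the theorem of Markman and Beckmann that $\CO_X$ is atomic: the vectors $\sqrt{\td_X}$ and $\alpha+r\beta$ have the same annihilator in $\mathfrak g(X)$, see \cite{Beckmann, Markman}.

For $\lambda\in H^2(X,\BR)$ set $u(\lambda)=[\exp(\lambda)\sqrt{\td_X}]_n$ and
\[I_\lambda=\{\gamma\in H^{2n}(X,\BR)\mid x\cup\gamma=0\text{ for all }x\in\lambda^\perp\}.\]
On $H^{2n}(X,\BR)$ we use the pairing $\langle\gamma,\gamma'\rangle=(-1)^n\int_X\gamma\cup\gamma'$.

\begin{lemma}\label{lem:u}
Let $(\lambda,\lambda)=-2r$. Then $\langle-,-\rangle$ is positive definite on $I_\lambda$. Moreover, $u(\lambda)\in I_\lambda$ and $\langle u(\lambda),u(\lambda)\rangle=n+1$.
\end{lemma}
\begin{proof}
The identity component of $\mathrm{SO}(H^2(X,\BR))$ acts on the even cohomology by ring automorphisms \cite{LL}, and it is transitive on positive $3$-spaces. For the first claim we may therefore assume that $\lambda^\perp$ contains $\operatorname{Re}\sigma$, $\operatorname{Im}\sigma$ and a K\"ahler class. Cup product with $\sigma$ is injective on $H^{p,q}$ for $p<n$. Hence $I_\lambda$ consists of primitive classes of type $(n,n)$, and the Hodge--Riemann relations apply.

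The class $v=\exp(\lambda)\sqrt{\td_X}$ has the same annihilator as $\exp(e_\lambda)(\alpha+r\beta)=\alpha+\lambda$. So $f_xv=0$ for all non-isotropic $x\in\lambda^\perp$. By the representation theory of $\mathfrak{sl}_2$ we get $[v]_k=0$ for $k>n$ and $e_x[v]_n=0$. Thus $u(\lambda)\in I_\lambda$. Finally $\exp(-\lambda)\sqrt{\td_X}=\sum_k(-1)^k[v]_k$, so
\[n+1=\int_X\td_X=(-1)^n\int_X[v]_n^2.\qedhere\]
\end{proof}

\begin{prop}\label{prop:criterion}
Assume that $(c,2r)$ is as in \eqref{values}. Let $P_1,\ldots,P_N$ be $N=c^2$ pairwise disjoint planes with line class $\ell$, where $(\ell,\ell)\leq-2r$. Then $(\ell,\ell)=-2r$, and these planes satisfy \eqref{average}.
\end{prop}
\begin{proof}
Write $(\ell,\ell)=-2rs^2$ with $s\geq1$, and set $\lambda=L/s$. The class $\gamma=\frac1N\sum_i[P_i]$ lies in $I_\lambda$, and $\langle\gamma,\gamma\rangle=(n+1)/c^2$. If $H$ is the hyperplane class of $P_i$, then
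\[\lambda|_{P_i}=-2rsH,\qquad \sqrt{\td_X}\,|_{P_i}=\exp\left(-\tfrac{n+1}{2}H\right)\td_{P_i}.\]
Riemann--Roch on $\p^n$ gives $\langle\gamma,u(\lambda)\rangle=\binom{2rs+(n-1)/2}{n}$. By Lemma~\ref{lem:u},
\[0\leq\left\langle\gamma-\frac{u(\lambda)}{c},\gamma-\frac{u(\lambda)}{c}\right\rangle=\frac{2}{c^2}\left(n+1-c\binom{2rs+(n-1)/2}{n}\right).\]
By \eqref{values} the right side vanishes for $s=1$ and is negative for $s>1$. Hence $s=1$ and $\gamma=u(L)/c$.
\end{proof}

\section{Sections of Lagrangian fibrations}\label{sec:section}
\subsection{Reduction}
Let $\pi:X\to B=\p^n$ and $P$ be as in Theorem~\ref{thm:section}. We have $(f,f)=0$ and $(f,L)=1$. The morphism $\pi$ is flat and deforms along the Hodge locus of $f$ \cite{Matsushita}. After a small deformation we may hence assume that
\[\NS(X)_\BQ=\BQ L\oplus\BQ f.\]
In particular $X$ is projective. By Lemma~\ref{lem:deform} and the next lemma, it suffices to prove the theorem in this case. Let $K$ be the group of rational sections of $\pi$, with $P$ as the zero section.

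\begin{lemma}\label{lem:K}
Translation embeds $K$ into $\Aut^\circ(X)$, and $K$ acts simply transitively on $\CP(X,\ell)$. The planes in $\CP(X,\ell)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
A translation is birational and preserves $\pi$ and the Hamiltonian vector fields of local functions on $B$. So it preserves $\sigma$ and acts trivially on the transcendental lattice. On $\NS(X)$ it is an isometry fixing $f$, hence the identity. It therefore fixes an ample class and is biregular. Every plane with line class $\ell$ is a section, because $f\cdot\ell=1$. This proves the first sentence.

If $k\in K$ and $x\in P\cap kP$, then $k$ fixes $x$. It acts trivially on $T_{\pi(x)}B$ and on the vertical tangent space at $x$. Since $k$ has finite order, it is the identity.
\end{proof}

Choose $M\in H^2(X,\BZ)$ with $(M,f)=1$. It need not be a Hodge class. The space $f^\perp$ is spanned by $f$ and the transcendental lattice, so it restricts to zero on a smooth fiber $F$. Hence $\theta=L|_F=M|_F$ is an integral polarization. From \eqref{fujiki} we get
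\begin{equation}\label{numbers}
\int_XL^nf^n=n!\,c,\qquad \int_Xc_2(X)L^{n-1}f^{n-1}=24\,(n-1)!\,rc .
\end{equation}
So $c=\chi(F,\theta)$ is an integer, and the kernel $K(\theta)\subset F$ of the polarization has order $c^2$.

Define
\[\Theta=L-(\ell,\ell)f,\qquad\text{so that}\qquad \Theta\cdot\ell=0,\quad(\Theta,f)=1,\quad(\Theta,\Theta)=-(\ell,\ell).\]
The class of a curve $R$ in a fiber is orthogonal to $f$, hence a positive multiple of $f$. Therefore
\begin{equation}\label{integral}
\Theta\cdot R=L\cdot R=M\cdot R\in\BZ_{>0}.
\end{equation}

\subsection{Singular fibers}
The class of a vertical prime divisor is a multiple of $f$, so it has degree zero on all curves in fibers. As the fibers are connected, the preimage of each prime divisor of $B$ is irreducible. The section singles out a generically reduced component of each fiber. Hence the fibers are integral outside a subset of codimension two in $B$.

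Let $C\subset B$ be a general line. Then $Y=\pi^{-1}(C)$ is smooth and all fibers $Y_b$ of $Y\to C$ are integral. The Hamiltonian flows define an action of $\Omega_B|_C$ on $Y$. The orbit of the section is the locus $G\subset Y$ where $\pi$ is smooth, and $G\to C$ is a family of connected commutative groups.

Fix a singular fiber $Y_b$, and coordinates $z_1,\ldots,z_n$ at $b$ such that $C=\{z_2=\cdots=z_n=0\}$. The Hamiltonian fields of $z_2,\ldots,z_n$ generate a locally free action of $V=\BC^{n-1}$ near $Y_b$. So locally
\begin{equation}\label{slice}
Y\cong U\times S,
\end{equation}
where $U\subset V$ is a ball and $S$ is any surface germ transverse to the orbits. The map $\pi=z_1$ factors through $S$, where it has an isolated critical point or none. The Hamiltonian field of $z_1$ induces a vector field $\xi$ on $S$, which is tangent to the fibers and non-zero where $\pi$ is smooth. By Hartogs' theorem, in coordinates $x,y$ on $S$,
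\begin{equation}\label{xi}
\xi=(\text{unit})\cdot(\pi_y\partial_x-\pi_x\partial_y).
\end{equation}
The singular locus $\Sigma_b$ of $Y_b$ is a union of compact $V$-orbits.

By Hwang and Oguiso \cite[Theorem 1.3]{HO}, the normalization $\widetilde Y_b$ is smooth, and its Albanese map $\rho:\widetilde Y_b\to A_b$ is a bundle of rational or elliptic curves. The action of $\Omega_{B,b}$ lifts to $\widetilde Y_b$ and is transitive on $A_b$. So a one-dimensional subgroup acts along the fibers of $\rho$. By \eqref{xi} the wedge product of the $n$ Hamiltonian fields is dual to a generator of $\omega_{Y_b}$. It follows that the zero divisor of the vertical vector field on $\widetilde Y_b$ is the conductor. The conductor is non-zero, so the fibers of $\rho$ are rational, and there are two cases.

\smallskip
\emph{Multiplicative case.} The conductor is $D+D'$ for disjoint sections $D,D'$ of $\rho$, distinguished by the eigenvalues of the vector field. The group $G_b$ is an extension of $A_b$ by $\BC^*$. Each branch of the singular plane curve $Y_b\cap S$ has conductor exponent one, so the singularity is a node. The eigenvalues of $\xi$ on its two branches are opposite, so $D\to\Sigma_b$ is an isomorphism. We set $m_b=1$ and $\nu_b=1$.

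\smallskip
\emph{Additive case.} The conductor is $2D$ for a section $D$, and $G_b$ is an extension of $A_b$ by $\BC$. The degree $\nu_b$ of $D\to\Sigma_b$ is the number of branches of $Y_b\cap S$. Its $\delta$-invariant is $\nu_b$, so its Milnor number is $2\delta-\nu_b+1=\nu_b+1$. If $\nu_b=1$ it is an ordinary cusp. We set $m_b=2$.

\smallskip
In both cases $\Sigma_b$ is connected. Let $e_b$ be the Milnor number of $Y_b\cap S$, and let $\epsilon_b$ be the degree of $L$ on a fiber of $\rho$. By \eqref{integral}, $\epsilon_b$ is a positive integer. The bundle $\CO(D)|_D$ is translation invariant, so $L$ pulls back to the class $\epsilon_bD+\rho^*(L|_D)$ on $\widetilde Y_b$. Taking top powers gives
\begin{equation}\label{chib}
c=\epsilon_b\chi_b,\qquad\text{where }\ \chi_b=\frac{L^{n-1}\cdot D}{(n-1)!}.
\end{equation}
Let $d=\sum_bm_b$, where the sum runs over the singular fibers of $Y\to C$.

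\begin{lemma}[{cf.~\cite{Sawon}}]\label{lem:sawon}
We have $24r\leq d$. If equality holds, then for every singular fiber $\epsilon_b=1$ and the transverse singularity is a node or an ordinary cusp.
\end{lemma}
\begin{proof}
Let $\mathrm{Cr}\subset Y$ be the critical scheme of $Y\to C$. By \eqref{xi} we have an exact sequence
\[0\to\pi^*\Omega_B|_Y\to T_Y\to\pi^*T_C\to\pi^*T_C|_{\mathrm{Cr}}\to0 .\]
Since $f^2=0$ on $Y$, it gives $c_2(X)|_Y=c_2(Y)=\sum_be_b[\Sigma_b]$. Intersecting with $L^{n-1}$ and using \eqref{numbers} and \eqref{chib}, we find
\[24r=\sum_b\frac{e_b}{\nu_b\epsilon_b}.\]
The ratio $e_b/\nu_b$ is $1$ in the multiplicative case and $1+1/\nu_b$ in the additive case.
\end{proof}

\subsection{Key computation}
\begin{prop}\label{prop:key}
We have $d\leq-12(\ell,\ell)$.
\end{prop}

Let $\iota$ and $g$ be the rational self-maps of $X$ given by fiberwise multiplication by $-1$ and by $2$. They are regular near $G$. Since $P$ is Lagrangian, $\sigma$ pulls back to the canonical form on $\Omega_B$. So $\iota^*\sigma=-\sigma$ and $g^*\sigma=2\sigma$. The isometry $\iota^*$ of $\NS(X)$ fixes $f$ and is hence trivial, so $\iota$ is biregular.

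Let $T\subset Y$ be the fixed locus of $\iota|_Y$. At $t\in T$ the involution acts by $-1$ on $V$, and with determinant $-1$ on the symplectic plane $T_tY/V$. So $T$ is a smooth curve transverse to the $V$-orbits. On a singular fiber $\iota$ has $4^{n-1}$ fixed points in $\Sigma_b$ and $4^{n-1}(3-m_b)$ fixed points in $G_b$. Thus $T\to C$ is finite of degree $4^n$. It is \'etale along $T\cap G$, and its local degrees $d_t$ satisfy
\begin{equation}\label{ram}
\sum_{t\in T\cap\Sigma_b}(d_t-1)=4^n-4^{n-1}(4-m_b)=4^{n-1}m_b .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We compute $\Theta\cdot T$ globally and then estimate it locally.

\medskip
\emph{Step 1: The global formula.} Let $Z\subset X\times_BX$ be the closure of the graph of $g$, and let $g^*,g_*$ be the induced maps on $H^2(X)$. On $H^2(F)$, pullback and pushforward by doubling are multiplication by $4$ and by $4^{n-1}$. Moreover $g$ is regular along the line $P\cap Y$ and is the identity on it. Hence
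\[g^*\Theta=4\Theta,\qquad g_*\Theta=4^{n-1}\Theta+af,\quad\text{where } a=g_*\Theta\cdot\ell.\]

We claim that $a=\Theta\cdot T$. For $b\in C$ the fiber $Z_b$ has dimension $n$, because $C$ is general. It is invariant under $(x,x')\mapsto(w\cdot x,2w\cdot x')$ for $w\in\Omega_{B,b}$, so its second projection has finite fibers over the orbit $G_b$. The preimage of the line $P\cap Y$ under the second projection of $Z$ is therefore finite over $C$. The pullback of this line as a cycle can then be computed over the generic point of $C$, and its first projection is $T$. This proves the claim.

For classes $y,y'$ of type $(1,1)$, the integral $\int_Xyy'(\sigma\bar\sigma)^{n-1}$ is a fixed positive multiple of $(y,y')$. The projection formula on a resolution of $Z$, together with $g^*\sigma=2\sigma$, gives
\[(\Theta,g_*\Theta)=4^{n-1}(g^*\Theta,\Theta)=4^n(\Theta,\Theta).\]
The left side equals $4^{n-1}(\Theta,\Theta)+a$. We conclude that
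\begin{equation}\label{height}
\Theta\cdot T=-3\cdot4^{n-1}(\ell,\ell).
\end{equation}

\emph{Step 2: Localization.} Let $p:\widehat Y\to Y$ be a resolution of $g|_Y$ which is an isomorphism over $G$. We write $\hat g:\widehat Y\to Y$ for the resulting morphism and $\widehat T\cong T$ for the strict transform of $T$. Since $g^*\Theta=4\Theta$, the class $4p^*\Theta-\hat g^*\Theta$ is represented by a unique $p$-exceptional $\BQ$-divisor $E$. The image $\hat g(\widehat T)$ is the line $P\cap Y$, on which $\Theta$ has degree zero. Hence
\begin{equation}\label{localize}
4\,\Theta\cdot T=E\cdot\widehat T=\sum_b\sum_{t\in T\cap\Sigma_b}(E\cdot\widehat T)_t .
\end{equation}
An exceptional divisor is determined by its degrees on contracted curves. So each local term can be computed on any local resolution of $g$.

Fix $t\in T\cap\Sigma_b$ and choose the slice $S$ in \eqref{slice} to contain the germ of $T$. Let $\widehat S\to S$ be obtained by successively blowing up the points of indeterminacy of $g|_S$. By equivariance, $U\times\widehat S$ resolves $g$ near $t$. For an exceptional curve $\Gamma\subset\widehat S$ we have $E\cdot\Gamma=-\Theta\cdot\hat g_*\Gamma$. The total transform of $T$ has zero intersection with $E$, so
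\begin{equation}\label{local}
(E\cdot\widehat T)_t=\sum_\Gamma\ord_\Gamma(T)\;\Theta\cdot\hat g_*\Gamma .
\end{equation}
By \eqref{integral} every term is non-negative, and $\Theta\cdot\hat g_*\Gamma\geq1$ if $\Gamma$ is not contracted by $\hat g$.

\medskip
\emph{Step 3: The local estimate.} We find a curve $\Gamma$ which is not contracted and has $\ord_\Gamma(T)=d_t-1$. By equivariance the flow of $\xi$ preserves the indeterminacy points at each stage, so $\xi$ lifts to a holomorphic vector field on $\widehat S$.

The point $\hat t\in\widehat T$ above $t$ maps to the origin of $G_b$. Near that origin, $G$ has as coordinates $\pi$ and the times $w_1,\ldots,w_n$ of the Hamiltonian flows of $z_1,\ldots,z_n$, measured from the section. The function $w_1$ is $V$-invariant. So $w=\hat g^*w_1$ is a function on $\widehat S$ near $\hat t$ with
\[\xi(w)=2,\qquad w|_{\widehat T}=0 .\]
Thus $\xi$ does not vanish at $\hat t$, although it vanishes at $t$. It follows that $\hat t$ lies on an exceptional curve $\Gamma$. This curve is the integral curve of $\xi$ through $\hat t$, so it is unique. It is not contracted, since $w$ is non-constant on it.

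Choose coordinates $(w,\zeta)$ at $\hat t$ with $\xi=2\partial_w$. Then $\Gamma=\{\zeta=0\}$ and $\widehat T=\{w=0\}$. Choose coordinates $(x,y)$ on $S$ with $T=\{y=0\}$. We have $y=(\text{unit})\cdot w\zeta^{\ord_\Gamma(T)}$, so $\xi(y)|_T$ vanishes at $t$ to order $\ord_\Gamma(T)$. By \eqref{xi} this is also the order of $\pi_x|_T$, which is $d_t-1$.

Now \eqref{local} gives $(E\cdot\widehat T)_t\geq d_t-1$. With \eqref{ram}, \eqref{height} and \eqref{localize} we obtain
\[-12\cdot4^{n-1}(\ell,\ell)=4\,\Theta\cdot T\geq4^{n-1}d.\qedhere\]
\end{proof}

\subsection{The kernel of the polarization}
\begin{lemma}\label{lem:kernel}
If $24r=d$, then $|K|\geq c^2$.
\end{lemma}
\begin{proof}
Let $\Lambda=H_1(F,\BZ)$, equipped with the alternating form $\theta$ of Pfaffian $c$. Then $K(\theta)=\Lambda^\vee/\Lambda$. It suffices to show that the monodromy acts trivially on this group, since its elements then define rational sections. By the Lefschetz theorem we only need to consider the monodromy $\gamma$ around a singular fiber $Y_b$, $b\in C$. By Lemma~\ref{lem:sawon} and \eqref{chib} we have $\chi_b=c$, and the transverse singularity is a node or a cusp.

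Let $\Lambda_b=H_1(G_b,\BZ)$ be the period lattice of $G_b$, of rank $2n-m_b$. The kernel of $\Omega_B|_C\to G$ is closed and \'etale over $C$. Hence these periods extend to nearby fibers, and $\Lambda_b$ becomes a primitive sublattice of $\Lambda$ fixed by $\gamma$. The form $\theta|_{\Lambda_b}$ is the pullback of $L|_D$ along the surjection $\Lambda_b\to H_1(A_b,\BZ)$, and $L|_D$ has Pfaffian $\chi_b$. We show that $\Lambda$ is the orthogonal sum of a unimodular plane and a sublattice of $\Lambda_b$. This implies the lemma.

For a node, $\Lambda_b=v^\perp$ for a primitive vector $v$, and $v^\perp/v=H_1(A_b,\BZ)$. If $\theta(v,\Lambda)=k\BZ$ with $k>0$, then comparing Pfaffians gives $c=k\chi_b$. So $k=1$, and $v$ lies in a unimodular plane. Its orthogonal complement is contained in $\Lambda_b$.

For a cusp, $Y_b$ is homeomorphic to $\widetilde Y_b$, so $b_1(Y_b)=2n-2$. By \eqref{slice} the sheaf of vanishing cycles is concentrated in degree one and annihilated by $\gamma^2-\gamma+1$. The same polynomial therefore annihilates the cokernel of $H^1(Y_b,\BQ)\to H^1(F,\BQ)$. So it is the characteristic polynomial of $\gamma$ on $\Lambda/\Lambda_b$. Its value at $1$ is $1$, so there is an orthogonal decomposition $\Lambda=\Lambda_b\oplus\ker(\gamma^2-\gamma+1)$ over $\BZ$. Since $\chi_b=c$, the second summand is unimodular.
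\end{proof}

\begin{lemma}\label{lem:RR}
We have $|K|\leq c^2$. If equality holds, then so do \eqref{values} and \eqref{RR}.
\end{lemma}
\begin{proof}
Let $\omega$ be the Fubini--Study form on $B$. For $t\in\BC$ the form $\sigma+t\pi^*\omega$ defines the degenerate twistor deformation $X_t$, which is K\"ahler by \cite{SV}. The map $\pi$ and the action of $K$ remain holomorphic on $X_t$, and the fibers are unchanged. For $t=-(\sigma,M)$ the class $M$ is of type $(1,1)$. Then $X_t$ is projective, and $M$ is the class of a unique line bundle, which we also call $M$. It is $K$-invariant. Restriction to $F$ therefore embeds $K$ into $K(\theta)$, so $|K|\leq c^2$.

Assume that $K=K(\theta)$. The bundle $M$ is relatively nef and big. By Kawamata--Viehweg vanishing and flatness, $R\pi_*M=\pi_*M$ is locally free of rank $c$. The group of lifts of elements of $K$ to $M$ acts on it. This group is the theta group of $M|_F$, which has a unique irreducible representation of weight one, of dimension $c$ \cite{Mumford}. Hence $\pi_*M\cong\CO(j)^{\oplus c}$ for some $j$, and
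\[\RR_X((M,M)+2k)=c\binom{k+j+n}{n}\qquad\text{for all }k\in\BZ.\]
So $\RR_X(q)=c\binom{q/2+a}{n}$ with $a\in\frac12\BZ$. Comparing the coefficient of $q^{n-1}$ with \eqref{fujiki} gives $a=2r+(n-1)/2$.

Jiang \cite{Jiang} proved that $\RR_X$ has positive coefficients and that $\int_X\sqrt{\td_X}<1$. The first fact gives $a>n-1$. From $c\binom an=\RR_X(0)=n+1$ and $c\geq1$ we get $a\leq n+1$. If $a=n+\frac12$, then
\[c=\frac{(n+1)4^n}{(2n+1)\binom{2n}{n}},\]
which is not an integer. If $a=n-\frac12$, then $c$ is $4^n$ divided by the $n$-th Catalan number. For $n\geq3$ that number is divisible by a prime in $[n+2,2n]$, so $n=2$, $c=8$ and $r=\frac12$. But then $\int_X\sqrt{\td_X}=1$. Hence $a=n+1$ or $a=n$, as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:section}}
Lemma~\ref{lem:sawon} and Proposition~\ref{prop:key} give $24r\leq d\leq-12(\ell,\ell)$. Lemmas~\ref{lem:K} and~\ref{lem:RR} give $N=|K|\leq c^2$.

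If (a) holds, then $24r=d$, and (b) follows from Lemma~\ref{lem:kernel}. If (b) holds, then Lemma~\ref{lem:RR} gives \eqref{values} and \eqref{RR}. The planes are pairwise disjoint, so Proposition~\ref{prop:criterion} gives (a) and (c).

Finally assume (c). Then $\int_Xu(L)y^n=c\,(L,y)^n$ for all $y\in H^2(X)$. By \eqref{fujiki} the left side is the part of degree $n$ in $y$ of
\[c\left(r+\tfrac12(L,L)+(L,y)+\tfrac12(y,y)\right)^n.\]
The functions $(L,y)$ and $(y,y)$ are algebraically independent. So the coefficient of $(y,y)(L,y)^{n-2}$ vanishes, which is (a). \qed

\section{The known deformation types}\label{sec:known}
\subsection{Reduction}
Let $X$ be of known type and let $P\subset X$ be a plane. Then \eqref{norm} holds. For the two infinite series this is \cite{Bakker, Nanni}. For OG6 and OG10, the class $c_2(X)$ is proportional to the dual $\mathfrak q\in\operatorname{Sym}^2H^2(X)$ of the BBF form \cite{BS}, and hence
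\[c_2(X)=\frac{24r}{b_2(X)+2n-2}\,\mathfrak q .\]
On $P$ these classes restrict to $-(n+1)H^2$ and $(\ell,\ell)H^2$. This gives $(\ell,\ell)=-2$ for OG6 and $(\ell,\ell)=-4$ for OG10.

By Lemma~\ref{lem:deform} it suffices to prove Theorem~\ref{thm:known} after a small deformation. We first arrange that $\NS(X)_\BQ=\BQ L$, and then use two standard lemmas.

\begin{lemma}\label{lem:extremal}
If $\NS(X)_\BQ=\BQ L$, then every projective small deformation $X'$ carries a nef and big divisor which has degree zero exactly on the curves with class in $\BQ\ell$.
\end{lemma}
\begin{proof}
The K\"ahler cone is a chamber of the positive cone, cut out by those MBM classes that are of type $(1,1)$, and primitive MBM classes have bounded square \cite{AV}. Join a K\"ahler class of $X$ to its projection to $L^\perp$. The only wall meeting this segment is $L^\perp$. By boundedness the same holds for nearby segments on $X'$. So $L^\perp$ supports a facet of the K\"ahler cone of $X'$ which meets the positive cone. Project this facet to $\NS(X')_\BR$ and take a general rational point.
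\end{proof}

\begin{lemma}[{cf.~\cite{MM}}]\label{lem:density}
Let $y\in H^2(X,\BQ)\setminus\BQ L$. There are arbitrarily small deformations $X'$ and monodromy operators $\gamma$ fixing $L$, such that $\gamma y$ is a Hodge class on $X'$ and pairs positively with some K\"ahler class.
\end{lemma}
\begin{proof}
Since $b_2(X)\geq7$, the rational isotropic $e\in L^\perp$ with $(e,y)\neq0$ are dense in the isotropic cone of $L^\perp$. For such an $e$, choose a rational $a$ orthogonal to $e$ and $L$ with $(a,a)(e,y)<0$. The monodromy group has finite index in $\mathrm O(H^2(X,\BZ))$. So for sufficiently divisible $k$ it contains the Eichler transvection
\[x\mapsto x-k(a,x)e+k(e,x)a-\tfrac{k^2}{2}(a,a)(e,x)e,\]
which fixes $L$. As $k\to\infty$ the ray through the image of $y$ tends to $\BR_{>0}e$. Thus every isotropic ray in $L^\perp$ is a limit of rays $\BR_{>0}\gamma y$. Apply this to a ray in $L^\perp$ on the boundary of the positive cone of $X$. Its orthogonal hyperplane cuts the period domain of $L^\perp$ transversally at the period of $X$, so the hyperplanes $(\gamma y)^\perp$ pass arbitrarily close to this period.
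\end{proof}

\subsection{The types $K3^{[n]}$ and OG10}
Here $c=1$. By Proposition~\ref{prop:criterion} every plane in $\CP(X,\ell)$ has class $u(L)$. By Lemma~\ref{lem:extremal} we may assume that a projective birational morphism contracts each of these planes to a point. This morphism is semismall \cite{Kaledin}, so the classes of the $n$-dimensional components of its fibers are linearly independent \cite{dCM}. Hence $N=1$.

\subsection{The type OG6}
Here $H^2(X,\BZ)\cong U^{\oplus3}\oplus\langle-2\rangle^{\oplus2}$, where $U$ now denotes the hyperbolic plane. We use the following results of Mongardi and Rapagnetta \cite{MR}. The monodromy group is $\mathrm O^+(H^2(X,\BZ))$. The walls of the K\"ahler cone are given by the classes of square $-2$, and those of square $-4$ and divisibility $2$. A primitive nef isotropic class is the pullback of $\CO(1)$ under a Lagrangian fibration over $\p^3$ (see \cite[Section 7]{MR}, and also \cite{KOS} for primitivity of this pullback).

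The discriminant form has no non-zero isotropic element and $(L,L)=-2$. So $L$ is a primitive integral class, of divisibility $1$ or $2$.

Suppose that the divisibility is $2$. Let $X_0\to\overline X_0$ be O'Grady's resolution. It is the blow-up of the reduced singular locus, and its fibers are points, rational curves and smooth quadric threefolds \cite{LS}. Its exceptional divisor has class $2L_0$, with $L_0$ of square $-2$ and divisibility $2$ \cite{Rap}. By Eichler's criterion a parallel transport operator takes $L$ to $L_0$. The stabilizer of $L$ acts ergodically on the period domain of $L^\perp$ by Moore's theorem. So $(X,L)$ and $(X_0,L_0)$ have small deformations of Picard rank one which are related by a parallel transport Hodge isometry taking $L$ to $L_0$. Their K\"ahler cones are the halves of the positive cones on which $L$ and $L_0$ are positive. By the Torelli theorem \cite{Torelli} these deformations are isomorphic. But the deformation of $X_0$ is the blow-up of a locally trivial deformation of $\overline X_0$ \cite[Proposition 4.5]{BL}. This blow-up contracts the class $\ell$ and has the same fibers as before. None of them contains $\p^3$, a contradiction.

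So $L$ has divisibility $1$. By Eichler's criterion there is an isotropic integral class $f$ with $(f,L)=1$. By Lemma~\ref{lem:density} we may assume that $\NS(X)=\BZ L\oplus\BZ f\cong U$ and that $f$ lies on the boundary of the positive cone. The only wall in this lattice is $L^\perp$, and $f\cdot\ell>0$, so $f$ is nef. It defines a Lagrangian fibration of divisibility one, and $P$ is a section since $f\cdot\ell=1$. Theorem~\ref{thm:section} and Lemma~\ref{lem:K} now give the claim.

\subsection{Generalized Kummer type}
Choose a parallel transport operator $H^2(X,\BZ)\cong H^2(A_0,\BZ)\oplus\BZ\delta$ to a generalized Kummer variety $K_n(A_0)$. After a small deformation and a change of this operator, we may assume that $X$ is projective and that $\delta$ is a Hodge class. This follows from Lemma~\ref{lem:density}, and is clear if $\delta\in\BQ L$. By the Torelli theorem and the surjectivity of the period map for $2$-tori, $X$ is birational to $K_n(A)$ for an abelian surface $A$.

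By Yoshioka \cite[Section 3]{Yoshioka}, $X$ is then a fiber of the Albanese map of a moduli space $\CM=M_\tau(v)$ of Bridgeland stable objects on $A$, with $v=(1,0,-n-1)$ and $H^2(X,\BZ)=v^\perp$. Moreover the divisor of Lemma~\ref{lem:extremal} is the one associated to a stability condition $\tau_0$ on the boundary of the chamber of $\tau$. This divisor descends to a strictly nef class on the moduli space of S-equivalence classes \cite[Section 21]{BLMNPS}. So all objects parametrized by $P$ have the same Jordan--H\"older factors for $\tau_0$.

We work in the category of $\tau_0$-semistable objects with the phase of $v$. Its simple objects satisfy $v(S)^2\geq0$. If $v(S)^2=0$, the simple objects with this Mukai vector are shifts of semi-homogeneous sheaves and form one orbit under $A\times\widehat A$. The orbit is an abelian surface, and its universal family gives a twisted Fourier--Mukai equivalence \cite{Mukai, MYY}.

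We need the following geometric form of the classification of planes, compare \cite{Bakker, Nanni}. We include a proof. Its dimension count follows Crawley-Boevey \cite{CB}.

\begin{prop}\label{prop:ext}
We have $P=\p\Ext^1(S_2,S_1)$ for simple objects $S_1,S_2$ whose Mukai vectors $w_1,w_2$ are isotropic and satisfy $w_1+w_2=v$.
\end{prop}
\begin{proof}
\emph{Step 1: The general object.} Fix an ordering of the Jordan--H\"older factors of the objects in $P$. Given an object with factors in this set, let $S$ be the first one that embeds into it. Remove the $S$-isotypic socle $S^{\oplus k_1}$, then the $S$-isotypic socle $S^{\oplus k_2}$ of the quotient, and so on, until $S$ no longer embeds. Call $(S;k_1,\ldots,k_j)$ a block, and repeat the process with the remaining quotient.

Let $E'$ be the quotient by $S^{\oplus k_1}$. By Riemann--Roch and Serre duality the stack of extensions of $E'$ by $S^{\oplus k_1}$ has dimension
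\[\dim\Ext^1(E',S^{\oplus k_1})-\dim\Hom(E',S^{\oplus k_1})=(v(E'),k_1v(S))+k_1k_2,\]
where $k_2=0$ if the block ends. The automorphisms of $S^{\oplus k_1}$ contribute $-k_1^2$. By induction, the objects of class $v$ with a given sequence of blocks form a stack of dimension at most
\begin{equation}\label{blocks}
\frac{v^2}{2}-\sum_{\text{blocks}}\left(\frac{v(S)^2}{2}\sum_ik_i^2+\sum_ik_i^2-\sum_ik_ik_{i+1}\right).
\end{equation}
Each summand is at least $1$, with equality only if $v(S)^2=0$ and all $k_i=1$.

The plane $P$ gives a stack of dimension $n-1=v^2/2-2$. Its general object cannot consist of one block. Indeed, since $v$ is primitive, the object would be simple and $P$ would be a point. So there are exactly two blocks, both with summand $1$. Call their simple objects $S_1\not\cong S_2$ and their lengths $n_1,n_2$. Let $\Phi_i$ be the Fourier--Mukai equivalence attached to $S_i$, and write $S_i=\Phi_i(\CO_{x_i})$. We trivialize the twist near $x_i$. The general $E\in P$ is then an extension
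\begin{equation}\label{extension}
0\to\Phi_1(Q_1)\to E\to\Phi_2(Q_2)\to0,
\end{equation}
where $Q_i$ is a uniserial sheaf of length $n_i$ at $x_i$. That is, $Q_i=\CO_{Z_i}$ for a curvilinear subscheme $Z_i$.

\medskip
\emph{Step 2: All punctual extensions lie in $P$.} Consider the $\tau$-stable extensions \eqref{extension} with arbitrary sheaves $Q_i$ of length $n_i$ supported at $x_i$. The extension space has constant dimension $(n_1w_1,n_2w_2)=n+1$, and punctual Quot schemes of a surface are irreducible \cite{EL}. So these extensions form an irreducible subset of $\CM$. It has dimension at most $n$ by \eqref{blocks} and contains the general point of $P$. Hence it is contained in $P$.

For subschemes $Z_i$ of length $n_i$ near $x_i$, consider the conditions
\begin{equation}\label{closed}
\dim\Hom(\Phi_1(\CO_{Z_1}),E)\geq n_1,\qquad\dim\Hom(E,\Phi_2(\omega_{Z_2}))\geq n_2
\end{equation}
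on $E\in\CM$. They are closed in $(E,Z_1,Z_2)$. Suppose that they hold and that each $Z_i$ is supported at $x_i$. Then $E$ has a subobject of length at least $n_1$ built from $S_1$, and a quotient of length at least $n_2$ built from $S_2$. Since $v=n_1w_1+n_2w_2$, the object $E$ is an extension as above, and so $E\in P$.

\medskip
\emph{Step 3: The lengths are one.} Suppose that $n_1\geq2$; the case $n_2\geq2$ is the same. For $x\neq x_1$ near $x_1$, let $W_x\subset\CM$ be the closure of the set of stable extensions \eqref{extension} with $Q_1=\CO_{Z_1'}\oplus\CO_x$ and $Q_2=\CO_{Z_2}$. Here $Z_1'$ and $Z_2$ range over the curvilinear subschemes at $x_1$ and $x_2$ of lengths $n_1-1$ and $n_2$. By openness of stability, $W_x$ is non-empty for a sequence $x\to x_1$. It is then irreducible of dimension
\[(n_1-2)+(n_2-1)+(n+1)-(n_1+n_2)+1=n-1>0.\]
Its points satisfy \eqref{closed} for subschemes with cycles $(n_1-1)x_1+x$ and $n_2x_2$. By Step 2, $W_x$ eventually lies in any given neighborhood of $P$.

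The conormal bundle of $P$ in $X$ is ample. By \cite{Grauert}, $P$ contains every irreducible compact subvariety of positive dimension in some neighborhood of $P$ in $X$. The action of $A\times\widehat A$ identifies a neighborhood of $X$ in $\CM$ with the product of $X$ and a ball. Thus $W_x$ lies in a translate of $P$. But the general object of $W_x$ has three distinct Jordan--H\"older factors, while the objects of $P$ have two. This contradiction shows that $n_1=n_2=1$, and $P=\p\Ext^1(S_2,S_1)$.
\end{proof}

We now count the planes. The universal extension on $P$ shows that $L=\frac12(w_1-w_2)$, up to a sign fixed by the identification $H^2(X,\BZ)=v^\perp$. So $\ell$ determines $w_1$ and $w_2$. Planes coming from different pairs $(S_1,S_2)$ are disjoint.

The stabilizer of $(S_1,S_2)$ in $A\times\widehat A$ has order $(n+1)^2$. To see this, twist by a line bundle and apply the Fourier transform, so that each $S_i$ is a shift of a vector bundle, of rank $\rho_i$ and determinant $D_i$. By \cite[Section 7]{Mukai} the stabilizer of $S_i$ is the image of $(\rho_i,\phi_{D_i}):A\to A\times\widehat A$, and it has degree $\rho_i^2$ over $A$. The number of points in which the two stabilizers meet is therefore
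\[\rho_1^2\rho_2^2\,\deg\left(\frac{\phi_{D_1}}{\rho_1}-\frac{\phi_{D_2}}{\rho_2}\right)=(w_1,w_2)^2=(n+1)^2 .\]
In particular $A\times\widehat A$ acts transitively on the pairs $(S_1,S_2)$, which form a product of two abelian surfaces.

For our Mukai vector $v$, the subgroup of $A\times\widehat A$ which preserves the Albanese fiber $X$ is $A[n+1]$. It acts trivially on $H^2(X)$, because $H^2(\CM)\to H^2(X)$ is surjective. So $\CP(X,\ell)$ is a single $A[n+1]$-orbit, consisting of
\[N=\frac{(n+1)^4}{(n+1)^2}=c^2\]
pairwise disjoint planes. Proposition~\ref{prop:criterion} gives \eqref{average}. This completes the proof of Theorem~\ref{thm:known}. \qed

\section{Open questions}\label{sec:open}
\subsection{The opposite inequality}
By the proof of Theorem~\ref{thm:section}, the conjecture \eqref{norm} for the sections considered there is equivalent to a positive answer to the following.

\begin{question}
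Let $X\to\p^n$ be a Lagrangian fibration of divisibility one with a section, where $X$ has Picard rank two. Is the monodromy of $K(\theta)$ trivial?
\end{question}

\subsection{Orbifolds}
The norm of a line is not constant once isolated quotient singularities are allowed. Let $S$ be a general elliptic K3 surface with a $3$-torsion section. Translation by this section acts on $S^{[2]}$ with isolated fixed points. Let $C$ be the zero section or a component of an $I_3$-fiber. The plane $C^{[2]}$ is disjoint from its translates, so it embeds into the smooth locus of $S^{[2]}/(\BZ/3)$. The projection of $L=C-\delta/2$ to the invariant cohomology has square $-7/6$ in the first case and $-1/2$ in the second. So the lines in these two planes have different norms. A proof of \eqref{norm} for arbitrary planes must therefore use the smoothness of $X$ away from the plane.

\begin{thebibliography}{99}

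\bibitem{AV} E. Amerik, M. Verbitsky, {\em Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem{Bakker} B. Bakker, {\em A classification of Lagrangian planes in holomorphic symplectic varieties}, J. Inst. Math. Jussieu 16 (2017).

\bibitem{BL} B. Bakker, C. Lehn, {\em A global Torelli theorem for singular symplectic varieties}, J. Eur. Math. Soc. 23 (2021).

\bibitem{BLMNPS} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry, P. Stellari, {\em Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).

\bibitem{Beckmann} T. Beckmann, {\em Atomic objects on hyper-K\"ahler manifolds}, arXiv:2202.01184.

\bibitem{BS} T. Beckmann, J. Song, {\em Second Chern class and Fujiki constants of hyperk\"ahler manifolds}, arXiv:2201.07767.

\bibitem{dCM} M. A. de Cataldo, L. Migliorini, {\em The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 35 (2002).

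\bibitem{CB} W. Crawley-Boevey, {\em Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).

\bibitem{DHMV} O. Debarre, D. Huybrechts, E. Macr\`i, C. Voisin, {\em Computing Riemann--Roch polynomials and classifying hyper-K\"ahler fourfolds}, J. Amer. Math. Soc. 37 (2024).

\bibitem{EL} G. Ellingsrud, M. Lehn, {\em Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. 37 (1999).

\bibitem{Grauert} H. Grauert, {\em \"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962).

\bibitem{HT2} B. Hassett, Y. Tschinkel, {\em Intersection numbers of extremal rays on holomorphic symplectic varieties}, Asian J. Math. 14 (2010).

\bibitem{HT3} B. Hassett, Y. Tschinkel, {\em Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013).

\bibitem{HO} J.-M. Hwang, K. Oguiso, {\em Characteristic foliation on the discriminant hypersurface of a holomorphic Lagrangian fibration}, Amer. J. Math. 131 (2009).

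\bibitem{Jiang} C. Jiang, {\em Positivity of Riemann--Roch polynomials and Todd classes of hyperk\"ahler manifolds}, J. Algebraic Geom. 32 (2023).

\bibitem{Kaledin} D. Kaledin, {\em Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).

\bibitem{Kim} Y.-J. Kim, {\em The dual Lagrangian fibration of known hyper-K\"ahler manifolds}, arXiv:2109.03987.

\bibitem{KOS} Y.-J. Kim, K. Oguiso, E. Shinder, {\em Obstructions for codimension one multiple fibers of Lagrangian and Calabi--Yau fibrations}, arXiv:2608.10102.

\bibitem{LS} M. Lehn, C. Sorger, {\em La singularit\'e de O'Grady}, J. Algebraic Geom. 15 (2006).

\bibitem{LL} E. Looijenga, V. Lunts, {\em A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).

\bibitem{Torelli} E. Markman, {\em A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer, 2011.

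\bibitem{Markman} E. Markman, {\em Stable vector bundles on a hyper-K\"ahler manifold with a rank 1 obstruction map are modular}, arXiv:2107.13991.

\bibitem{MM} E. Markman, S. Mehrotra, {\em Hilbert schemes of K3 surfaces are dense in moduli}, Math. Nachr. 290 (2017).

\bibitem{Matsushita} D. Matsushita, {\em Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. 7 (2000); {\em On deformations of Lagrangian fibrations}, in K3 surfaces and their moduli, Birkh\"auser, 2016.

\bibitem{MYY} H. Minamide, S. Yanagida, K. Yoshioka, {\em Some moduli spaces of Bridgeland's stability conditions}, Int. Math. Res. Not. (2014).

\bibitem{MR} G. Mongardi, A. Rapagnetta, {\em Monodromy and birational geometry of O'Grady's sixfolds}, arXiv:1909.07173.

\bibitem{Mukai} S. Mukai, {\em Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978).

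\bibitem{Mumford} D. Mumford, {\em On the equations defining abelian varieties. I}, Invent. Math. 1 (1966).

\bibitem{Nanni} G. Nanni, {\em Classification of Lagrangian planes in generalised Kummer manifolds}, arXiv:2310.15639.

\bibitem{NW} M. Nieper-Wi{\ss}kirchen, {\em Hirzebruch--Riemann--Roch formulae on irreducible symplectic K\"ahler manifolds}, J. Algebraic Geom. 12 (2003).

\bibitem{Ob} G. Oberdieck, {\em Lagrangian planes in hyperk\"ahler varieties of $K3^{[n]}$-type}, arXiv:2206.10288.

\bibitem{Rap} A. Rapagnetta, {\em Topological invariants of O'Grady's six dimensional irreducible symplectic variety}, Math. Z. 256 (2007).

\bibitem{RO} \'A. D. R\'ios Ortiz, {\em Riemann--Roch polynomials of the known hyperk\"ahler manifolds}, arXiv:2006.09307.

\bibitem{Sawon} J. Sawon, {\em On the discriminant locus of a Lagrangian fibration}, Math. Ann. 341 (2008).

\bibitem{SV} A. Soldatenkov, M. Verbitsky, {\em Hermitian-symplectic and K\"ahler structures on degenerate twistor deformations}, arXiv:2407.07867.

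\bibitem{Song} J. Song, {\em Geometry of hyperk\"ahler manifolds}, PhD thesis, Universit\'e Paris Cit\'e, 2022.

\bibitem{Voisin} C. Voisin, {\em Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in Complex projective geometry, Cambridge Univ. Press, 1992.

\bibitem{Yoshioka} K. Yoshioka, {\em Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, arXiv:1206.4838.

\end{thebibliography}
\end{document}
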